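\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hyperindex,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\three}{\mathfrak{3}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1. #2.}}

\title[A Power Series Proof for $\Phi^4$]
{A Power Series Proof of Well-posedness for the $\Phi^4$ Equation with Multi-indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H17, 60L30}

\begin{document}

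\begin{abstract}
Broux, Otto and Steele proved that the space-time periodic $\Phi^4$ equation with small coupling is well-posed, throughout the subcritical regime, relative to a model indexed by multi-indices. We give a short and self-contained proof of their theorem. The solution is constructed as a power series in the coupling constant. Each coefficient solves the same linear problem, and the series converges by the method of majorants. Uniqueness and Lipschitz dependence on the model follow from the same two lemmas as existence. The proof needs no continuity method for existence, no linearised equation and no smooth approximation of the model. In particular, the hypothesis that such an approximation exists can be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns space-time periodic solutions of
\begin{equation}\label{eq}
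 Lu=P(\lambda u^3+\xi),\qquad \fint u=0 .
\end{equation}
Here $L=\partial_0-\sum_{i=1}^d\partial_i^2$, the operator $P$ subtracts the space-time average $\fint$, and $\xi$ is a distribution of parabolic regularity $\alpha-2$ with $\alpha\in(-1,0)$. Since $\alpha<0$, the cube has to be renormalised. Since $\alpha>-1$, the equation is subcritical.

\medskip
In Hairer's theory of regularity structures \cite{Hai14}, the renormalisation is stored in a model, and the equation is solved by a fixed-point argument relative to that model. Models indexed by multi-indices \cite{OSSW,LOTT,BOT} have fewer components than those indexed by trees. They describe the local behaviour of solutions, but not that of Picard iterates. For rough differential equations, \cite{BHLZ} shows that the cocycle property behind the usual fixed-point argument fails for multi-indices, and \cite{BBH} obtains solutions by a flow method instead.

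\medskip
For \eqref{eq}, a solution theory with multi-indices was found by Broux, Otto and Steele \cite{BOS}, and theirs is the only proof that we know of. They introduce a robust formulation of the equation and run a five-step loop of estimates three times: for a solution, for the difference of two solutions, and for the linearised equation. Each run has its own interpolation and algebraic lemmas. Existence is proved for smooth models by a continuity method in $\lambda$, after lifting classical solutions of the equation and of its linearisation to modelled distributions. A rough model is then assumed to be a limit of smooth ones.

\medskip
We prove their main theorem, without this last assumption, by a different route. The robust formulation consists of a linear problem and a pointwise constraint. The linear problem determines the polynomial coefficients of the local expansion of $u$ from the other coefficients. The constraint says that the other coefficients are monomials in the polynomial ones, and \emph{each of these monomials carries a factor $\lambda$}. If all coefficients are expanded in powers of $\lambda$, the system therefore becomes triangular. The mismatch that stops the Picard iteration is always of higher order in $\lambda$ than the term being constructed. It remains to sum the series, and this takes a few lines.

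\begin{theorem*}
For small $|\lambda|$, the robust formulation of \eqref{eq} has exactly one solution of a prescribed size. It depends on the model in a Lipschitz way, and it is a convergent power series in $\lambda$.
\end{theorem*}

The precise statement is Theorem~\ref{main}. As in \cite{BOS}, the model is given, and we do not discuss its construction. Our series uses only finitely many components of the model. It should not be confused with the formal expansion of $u$ over all multi-indices.

\medskip
The proof uses no outside result beyond elementary analysis, but several of its ideas are borrowed. The setting is that of \cite{BOS}. The linear estimate is a form of Hairer's reconstruction and multilevel Schauder theorems \cite{Hai14}, stated for germs as in \cite{CZ,BCZ}. We prove it with the semigroup of Otto and Weber \cite{OW}, a Campanato-type argument, and the three-point argument of \cite{OSSW,LOTT,BOS}. That the non-polynomial coefficients inherit their continuity from the polynomial ones was observed in \cite{OSSW,CMW,BOS}. Our Lemma~\ref{product} is a closed formula that replaces the inductions used for this in \cite{BOS}. The choice of scale in our a priori estimate adapts the proof of the first interpolation lemma of \cite{BOS}. The method of majorants is Cauchy's, and solving a compatibility condition order by order before summing is familiar from deformation theory \cite{KNS}. Convergent expansions in the coupling constant also appear in Duch's flow approach to singular SPDEs \cite{Duch}. What we add is the observation that such an expansion removes the obstruction in the multi-index setting, and the short proof that results.

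\subsection*{Article Structure}
Section~\ref{s:results} recalls the definitions and states Theorem~\ref{main}, together with its three parts: an a priori estimate, continuity in the model, and existence. Section~\ref{s:strategy} splits the equation into a linear problem and a constraint, and states one lemma for each. These lemmas are proved in Section~\ref{s:lemmas}. The three parts are deduced in Sections~\ref{s:apriori}, \ref{s:continuity} and \ref{s:existence}.

\section{Assumptions and Main Results}\label{s:results}

\subsection{The Model}

\textbf{Notation.}
Fix $d\ge1$, $\alpha\in(-1,0)$, a length $\ell>0$ and a non-integer truncation order $\kappa>2$. Periodicity refers to the lattice $\ell^2\mathbb Z\times(\ell\mathbb Z)^d$, and $\|\cdot\|$ is the supremum norm. For $x\in\R^{1+d}$ and $\n\in\mathbb N_0^{1+d}$ put
\[
 |x|=\Big(x_0^2+\big(\textstyle\sum_{i=1}^d x_i^2\big)^2\Big)^{1/4},
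 \qquad |\n|=2n_0+n_1+\dots+n_d .
\]
Degrees of polynomials are measured by $|\n|$. Let $\psi_\mu$ be the Schwartz function with Fourier transform $\exp(-\mu^4|q|^4)$, and write $F_\mu=F*\psi_\mu$ for a tempered distribution $F$. Since $|q|^4$ is the symbol of $LL^*$,
\begin{equation}\label{semigroup}
 \psi_\mu*\psi_\nu=\psi_{(\mu^4+\nu^4)^{1/4}},\qquad
 \partial_\mu F_\mu=-4\mu^3LL^*F_\mu .
\end{equation}

\medskip
\textbf{Multi-indices.}
A multi-index $\beta$ is the exponent of a monomial
\begin{equation}\label{monomial}
 \z^\beta=\z_\three^{k}\,\z_{\n_1}\cdots\z_{\n_m},\qquad k=k(\beta)\ge0,\quad m=m(\beta)\ge0,
\end{equation}
in commuting variables $\z_\three$ and $\z_\n$, $\n\in\mathbb N_0^{1+d}$. Whenever $\beta$ is given, $k,m,\n_1,\dots,\n_m$ have this meaning. The homogeneity of $\beta$ is
\begin{equation}\label{hom}
 |\beta|=\alpha+2k(1+\alpha)+\sum_{j=1}^m(|\n_j|-\alpha).
\end{equation}
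Thus $|\cdot|-\alpha$ is additive, and only finitely many $\beta$ have homogeneity below a given number. The exponent $\delta_\n$ of $\z_\n$ is called \emph{purely polynomial}; it has homogeneity $|\n|$. A multi-index is \emph{populated} if it is purely polynomial, or $(k,m)=(1,3)$, or $m\le2k$.

\begin{definition}[Model]\label{d:model}
A model consists of formal power series $\Pi_x=\sum_\beta\Pi_{x\beta}\z^\beta$ and $\Pi^-_x=\sum_\beta\Pi^-_{x\beta}\z^\beta$, whose coefficients are tempered distributions, and of linear maps $\Gamma^*_{xy}$ acting on power series by $(\Gamma^*_{xy}\pi)_\beta=\sum_\gamma(\Gamma^*_{xy})_\beta^\gamma\pi_\gamma$. Here $x,y\in\R^{1+d}$, and the following is required.
\begin{itemize}
\item[(M1)] For every $\eta$, these two quantities are finite:
\begin{align*}
 \|\Pi\|_\eta&=\sup_{x,\ |\beta|<\eta}\Big(\sup_{\mu<\infty}\mu^{-|\beta|}|\Pi_{x\beta\mu}(x)|+\sup_{\mu<\ell}\mu^{2-|\beta|}|\Pi^-_{x\beta\mu}(x)|\Big),\\
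 \|\Gamma^*\|_\eta&=\sup_{x\ne y,\ |\beta|,|\gamma|<\eta}|y-x|^{|\gamma|-|\beta|}\,|(\Gamma^*_{xy})_\beta^\gamma| .
\end{align*}
\item[(M2)] $\Pi_x=\Gamma^*_{xy}\Pi_y$ and $\Pi^-_x=\Gamma^*_{xy}\Pi^-_y$.
\item[(M3)] $(\Gamma^*_{xy}-\mathrm{id})_\beta^\gamma=0$ unless\footnote{In the arXiv version of \cite{BOS} this inequality is printed in reverse. The direction given here is the one forced by (M5) and used in the proofs there; compare the definition of a model in \cite{GT}.} $|\gamma|<|\beta|$.
\item[(M4)] $\Gamma^*_{xy}$ is multiplicative and fixes $\z_\three$, hence also $1$.
\item[(M5)] $\Pi_{x\delta_\n}=(\cdot-x)^\n$ and $\Pi^-_{x\delta_\n}=0$. The entry $(\Gamma^*_{xy})_{\delta_\m}^{\gamma}$ equals $\binom{\m}{\n}(y-x)^{\m-\n}$ if $\gamma=\delta_\n$, and vanishes if $\gamma$ is not purely polynomial.
\item[(M6)] If $\gamma$ is not populated, then $\Pi_{x\gamma}=\Pi^-_{x\gamma}=0$, and $(\Gamma^*_{xy})_\gamma^\beta=0$ for all populated $\beta$.
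\end{itemize}
\end{definition}

\begin{assumption}\label{ass}
Each $L\Pi_{x\beta}-\Pi^-_{x\beta}$ is a polynomial of degree $\le|\beta|$. For lattice vectors $h$ one has $\Pi_{x+h}(\cdot+h)=\Pi_x$ and $\Gamma^*_{x+h\,y+h}=\Gamma^*_{xy}$.
\end{assumption}

These conditions are contained in Definition~1 and Assumption~1 of \cite{BOS}. That paper also asks for the transitivity of $\Gamma^*$, an explicit form of some components of $\Pi^-$, non-resonance conditions on the homogeneities, and an approximation by smooth models (Assumption~2 there). We use none of these.

\begin{remark}\label{r:periodic}
Assumption~\ref{ass} makes $\Pi^-$ periodic in the same sense as $\Pi$. Indeed, for a lattice vector $h$, the components of $D_x=\Pi^-_{x+h}(\cdot+h)-\Pi^-_x$ are polynomials, and $D_x=\Gamma^*_{xy}D_y$. Suppose that the components of homogeneity $<|\beta|$ vanish. Then $D_{x\beta}=D_\beta$ does not depend on $x$. For $\mu=\ell/2$ the function $w(x)=\Pi^-_{x\beta\mu}(x)$ is bounded, and $w(x+h)-w(x)=D_{\beta\mu}(x)$. So the polynomial $D_{\beta\mu}$ is constant, and summing along $x+h\mathbb N$ shows that the constant is zero. Hence $D_\beta=0$, and the claim follows by induction.
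\end{remark}

\subsection{Modelled Distributions and Robust Formulation}

For a family $f=(f_\beta)_{|\beta|<\kappa}$ of functions, define the re-expansion error
\[
 \Delta f_\beta(x,y)=f_\beta(y)-\sum_{|\gamma|<\kappa}(\Gamma^*_{xy})_\gamma^\beta f_\gamma(x).
\]
If $\tilde f$ is a second family and $\tilde\Delta$ refers to a second model, then for a set $J$ of multi-indices we put
\[
 \|f;\tilde f\|_J=\max_{\beta\in J}\Big(\|f_\beta-\tilde f_\beta\|+\sup_{x\ne y}\frac{|(\Delta f_\beta-\tilde\Delta\tilde f_\beta)(x,y)|}{|y-x|^{\kappa-|\beta|}}\Big),
 \qquad \|f\|_J=\|f;0\|_J .
\]
We write $\|f;\tilde f\|_\kappa$ and $\|f\|_\kappa$ when $J$ is the set of populated $\beta\neq0$ with $|\beta|<\kappa$. The next two definitions are those of \cite{BOS}, where $f_\beta(x)$ is denoted by $f_x.\z^\beta$.

\begin{definition}
A \emph{modelled distribution} with coupling constant $\lambda$ is a family $f$ with $\|f\|_\kappa<\infty$ such that
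\begin{equation}\label{mult}
 f_\beta=\lambda^{k}\,a_{\n_1}\cdots a_{\n_m},\qquad\text{where } a_\n\coloneqq f_{\delta_\n}.
\end{equation}
\end{definition}

\begin{definition}\label{d:robust}
A periodic modelled distribution $f$ solves the \emph{robust formulation} if there are periodic distributions $u,u^-$ with $Lu=Pu^-$ and $\fint u=0$ such that
\[
 R_x=u-\sum_{|\beta|<\kappa}f_\beta(x)\Pi_{x\beta},\qquad
 R^-_x=u^--\sum_{|\beta|<\kappa}f_\beta(x)\Pi^-_{x\beta}
\]
satisfy
\begin{equation}\label{vanish}
 R_{x\mu}(x)\to0\quad\text{and}\quad R^-_{x\mu}(x)\to0\qquad\text{as $\mu\to0$, locally uniformly in $x$.}
\end{equation}
\end{definition}

\subsection{Main Results}

From now on $M<\infty$ is fixed, and every model satisfies Assumption~\ref{ass} and
\begin{equation}\label{size}
 \|\Pi\|_\kappa+\|\Gamma^*\|_\kappa\le M .
\end{equation}
By (M3), this forces $M\ge1$. When two models appear, we write
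\[
 \varepsilon=\|\Pi-\tilde\Pi\|_\kappa+\|\Gamma^*-\tilde\Gamma^*\|_\kappa .
\]
The threshold $\lambda_0\in(0,1]$ and the constants in $\lesssim$ depend only on $M,\alpha,d,\kappa,\ell$. In estimates of derivatives, the constants may also depend on the order of the derivative.

\begin{theorem}[Main Theorem; {\cite[Theorem~1]{BOS}}]\label{main}
There is $\lambda_0>0$ such that, for every model as above and every $|\lambda|\le\lambda_0$, the robust formulation has exactly one solution $f$ with $\|a_\0\|\le M$. The solutions for two models and the same $\lambda$ satisfy $\|f;\tilde f\|_\kappa\lesssim|\lambda|\varepsilon$.
\end{theorem}

This is the conjunction of the next three statements. Uniqueness is the case $\varepsilon=0$ of the second.

\begin{theorem}[A Priori Estimate]\label{t:apriori}
There is $\lambda_0>0$ such that every solution with $|\lambda|\le\lambda_0$ and $\|a_\0\|\le M$ satisfies $\|f\|_\kappa\lesssim|\lambda|$.
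\end{theorem}

\begin{theorem}[Continuity in the Model]\label{t:continuity}
There is $\lambda_0>0$ such that, if $f$ and $\tilde f$ are solutions for two models with the same $|\lambda|\le\lambda_0$ and $\|a_\0\|,\|\tilde a_\0\|\le M$, then $\|f;\tilde f\|_\kappa\lesssim|\lambda|\varepsilon$.
\end{theorem}

\begin{theorem}[Existence]\label{t:existence}
There is $\lambda_0>0$ such that for $|\lambda|\le\lambda_0$ there is a solution with $\|a_\0\|\le1$. It is given by a power series in $\lambda$ that converges absolutely in $\|\cdot\|_\kappa$.
\end{theorem}

\section{Proof Strategy}\label{s:strategy}

\subsection{Removing the Negative Homogeneities}

Let $\cI$ be the set of populated $\beta$ with $0\le|\beta|<\kappa$, and let $\cN\subset\cI$ consist of those that are not purely polynomial. By \eqref{hom}, $|\beta|\ge\sum_j|\n_j|$ whenever $m\ge1$. Also, a populated $\beta$ with $k=0$ is zero or purely polynomial. Hence
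\begin{equation}\label{N}
 k\ge1\quad\text{and}\quad\sum_{j=1}^m|\n_j|\le|\beta|\qquad\text{for }\beta\in\cN .
\end{equation}

We first subtract the singular part of $u$, in the manner of Da Prato and Debussche \cite{DPD}. If $|\beta|<0$, then $\z^\beta=\z_\three^k$, so $\Gamma^*_{xy}\z^\beta=\z^\beta$. It follows that $f_\beta=\lambda^k$ and $\Delta f_\beta=0$. By (M2) and (M3), $\Pi_{x\beta}$ does not depend on $x$, so it is periodic. Its average vanishes, as one sees by letting $\mu\to\infty$ in (M1). Finally, $L\Pi_{x\beta}=\Pi^-_{x\beta}$ by Assumption~\ref{ass}. Therefore
\[
 v=u-\sum_{|\beta|<0}\lambda^k\,\Pi_{0\beta},\qquad v^-=u^--\sum_{|\beta|<0}\lambda^k\,\Pi^-_{0\beta}
\]
are periodic and satisfy $Lv=Pv^-$, $\fint v=0$ exactly when $u,u^-$ do.

The remaining components form a closed system. Let $\beta\in\cI$. By (M3) and (M6), only $\gamma\in\cI$ with $|\gamma|\ge|\beta|$ contribute to $\Delta f_\beta$. If $\beta\in\cN$, then by (M5) only $\gamma\in\cN$ contribute. So for $J=\cI$ and $J=\cN$ the norm $\|\cdot\|_J$ makes sense for any family indexed by $J$, whether or not it satisfies \eqref{mult}. Likewise, since $\Gamma^*_{xy}$ fixes the monomials of negative homogeneity,
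\begin{equation}\label{reexp}
 \Pi_{x\beta}=\sum_{\gamma\in\cI}(\Gamma^*_{xy})_\beta^\gamma\,\Pi_{y\gamma}\qquad\text{for }\beta\in\cI,
\end{equation}
and the same holds for $\Pi^-$.

\begin{definition}
A \emph{linear solution} is a periodic family $f=(f_\beta)_{\beta\in\cI}$ with $\|f\|_\cI<\infty$ for which there are periodic distributions $v,v^-$ with $Lv=Pv^-$ and $\fint v=0$ such that \eqref{vanish} holds for
\[
 R_x=v-\sum_{\beta\in\cI}f_\beta(x)\Pi_{x\beta},\qquad R^-_x=v^--\sum_{\beta\in\cI}f_\beta(x)\Pi^-_{x\beta}.
\]
\end{definition}

Linear solutions form a vector space that does not depend on $\lambda$. We have shown that \emph{the solutions of the robust formulation are the linear solutions that satisfy \eqref{mult} for $\beta\in\cN$}. For these, $\|f\|_\kappa\le\|f\|_\cI+|\lambda|$ and $\|f;\tilde f\|_\kappa=\|f;\tilde f\|_\cI$, so we may work with $\cI$ throughout.

Large increments are controlled by supremum norms. Let $J\in\{\cI,\cN\}$, $\beta\in J$, $h=y-x$ and $r>0$. Estimating the terms of $\Delta f_\beta(x,y)$ separately by (M1) gives
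\begin{align}
 |\Delta f_\beta|&\lesssim|h|^{\kappa-|\beta|}\max_{\gamma\in J}r^{|\gamma|-\kappa}\|f_\gamma\|&&\text{if }|h|\ge r,\label{large}\\
 |\Delta f_\beta-\tilde\Delta\tilde f_\beta|&\lesssim|h|^{\kappa-|\beta|}\max_{\gamma\in J}\big(\|f_\gamma-\tilde f_\gamma\|+\varepsilon\|\tilde f_\gamma\|\big)&&\text{if }|h|\ge\ell.\label{large2}
\end{align}

\subsection{The Two Lemmas}

The first lemma contains all the PDE theory, and does not involve $\lambda$.

\begin{lemma}[Linear Problem]\label{linear}
Every periodic family $g=(g_\beta)_{\beta\in\cN}$ with $\|g\|_\cN<\infty$ extends in exactly one way to a linear solution $\cK g$. The map $\cK$ is linear, and for two models
\begin{equation}\label{K}
 \|\cK g;\tilde\cK\tilde g\|_\cI\lesssim\|g;\tilde g\|_\cN+\varepsilon\|\tilde g\|_\cN .
\end{equation}
In particular, $\|\cK g\|_\cI\lesssim\|g\|_\cN$.
\end{lemma}

The second lemma contains all the algebra. Fix $x\neq y$ and put $h=y-x$. Adjoin to $\cI$ a symbol $\star$ with $|{\star}|\coloneqq\kappa$. For a family $f$ indexed by $\cI$ and for $|\n|<\kappa$, set
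\[
 X_\n^\gamma[f]=(\Gamma^*_{xy})_\gamma^{\delta_\n}f_\gamma(x)\quad(\gamma\in\cI),\qquad
 X_\n^\star[f]=\Delta f_{\delta_\n}(x,y).
\]
These quantities are linear in $f$, vanish unless $|\gamma|\ge|\n|$, and add up to $a_\n(y)$. For all $\gamma\in\cI\cup\{\star\}$, (M1) gives
\begin{equation}\label{X}
\begin{split}
 |X_\n^\gamma[f]|&\lesssim|h|^{|\gamma|-|\n|}\,\|f\|_\cI,\\
 |X_\n^\gamma[f]-\tilde X_\n^\gamma[\tilde f]|&\lesssim|h|^{|\gamma|-|\n|}\big(\|f;\tilde f\|_\cI+\varepsilon\|\tilde f\|_\cI\big).
\end{split}
\end{equation}

\begin{lemma}[Product Formula]\label{product}
If $f=(f_\beta)_{\beta\in\cI}$ satisfies \eqref{mult}, then for $\beta\in\cN$
\begin{equation}\label{prod}
 \Delta f_\beta(x,y)=\lambda^k\sum_{(\gamma_1,\dots,\gamma_m)}X_{\n_1}^{\gamma_1}[f]\cdots X_{\n_m}^{\gamma_m}[f].
\end{equation}
The sum runs over the tuples in $\cI\cup\{\star\}$ with $|\gamma_j|\ge|\n_j|$ for all $j$ and
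\begin{equation}\label{order}
 \sum_{j=1}^m(|\gamma_j|-|\n_j|)\ge\kappa-|\beta| .
\end{equation}
\end{lemma}

By \eqref{X} and \eqref{order}, every term of \eqref{prod} is $O(|h|^{\kappa-|\beta|})$ for $|h|\le\ell$. By \eqref{N}, every term carries a factor $\lambda$. We use the formula three times. Weighting it by a length scale gives Theorem~\ref{t:apriori}. Subtracting two copies gives Theorem~\ref{t:continuity}. Comparing powers of $\lambda$ gives Theorem~\ref{t:existence}.

\section{Proof of the Two Lemmas}\label{s:lemmas}

\subsection{Proof of the Product Formula}

\begin{proof}[Proof of Lemma~\ref{product}]
Insert $a_{\n_j}(y)=\sum_\gamma X_{\n_j}^\gamma[f]$ into \eqref{mult} and expand. This shows that $f_\beta(y)$ is the right-hand side of \eqref{prod} with the restriction \eqref{order} removed. On the other hand, by (M3), (M4) and (M6),
\[
 \Gamma^*_{xy}\z^\beta=\sum_{\gamma_1,\dots,\gamma_m}\Big(\prod_{j=1}^m(\Gamma^*_{xy})_{\gamma_j}^{\delta_{\n_j}}\Big)\,\z_\three^k\,\z^{\gamma_1}\cdots\z^{\gamma_m},
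\]
where the $\gamma_j$ are populated and $|\gamma_j|\ge|\n_j|$. The last monomial has homogeneity $|\beta|+\sum_j(|\gamma_j|-|\n_j|)$, which by \eqref{N} is at least $|\gamma_i|$ for each $i$. Thus the terms of homogeneity $<\kappa$ are indexed by the tuples in $\cI$ that violate \eqref{order}. For the same reason, no tuple containing $\star$ violates \eqref{order}.

Keep only the terms of homogeneity $<\kappa$, and substitute $\z_\three=\lambda$, $\z_\n=a_\n(x)$. The left-hand side becomes $\sum_{\gamma\in\cI}(\Gamma^*_{xy})_\gamma^\beta f_\gamma(x)$. The right-hand side becomes the sum of $\lambda^k\prod_jX_{\n_j}^{\gamma_j}[f]$ over the tuples that violate \eqref{order}. Subtracting this from $f_\beta(y)$ gives \eqref{prod}.
\end{proof}

\subsection{Reconstruction and Integration}

Derivatives come for free from the semigroup property. Suppose that $\eta\ge0$, that $\mu^4/4\le\nu^4\le\mu^4/2$, and that $|V_\nu(z)|\le(\nu+|z-x|)^\eta$ for all $z$. Then $\partial^\n V_\mu=\partial^\n\psi_{(\mu^4-\nu^4)^{1/4}}*V_\nu$ yields
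\begin{equation}\label{smooth}
 |\partial^\n V_\mu(y)|\lesssim\mu^{\eta-|\n|}\qquad\text{for }|y-x|\le\mu .
\end{equation}

We state the analytic estimate for germs, that is, for families of distributions indexed by a base point. It then applies equally to differences of two models.

\begin{lemma}\label{germ}
Let $F_x,F^-_x$ be tempered distributions with $F_{x+h}(\cdot+h)=F_x$ and $F^-_{x+h}(\cdot+h)=F^-_x$ for lattice vectors $h$. Suppose that $LF_x-F^-_x$ is a polynomial of degree $<\kappa$. Suppose also that, for $\mu\le\ell$, the function $y\mapsto F^-_{y\mu}(y)$ is continuous and
\begin{align}
 |F_{x\mu}(y)|+\mu^2|F^-_{x\mu}(y)|&\le A(\ell+|y-x|)^\kappa,\label{g1}\\
 \mu^2|(F^-_y-F^-_x)_\mu(y)|&\le A(\mu+|y-x|)^\kappa .\label{g2}
\end{align}
Then there are periodic distributions $v,v^-$ with $Lv=Pv^-$ and $\fint v=0$, and periodic functions $a_\n$, $|\n|<\kappa$, with $\|a_\n\|\lesssim A$, such that
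\[
 R_x=v-F_x-\sum_{|\n|<\kappa}a_\n(x)(\cdot-x)^\n,\qquad R^-_x=v^--F^-_x
\]
satisfy, for all $\n$ and all $|y-x|\le\mu\le\ell$,
\begin{equation}\label{g3}
 |\partial^\n R_{x\mu}(y)|+\mu^2|\partial^\n R^-_{x\mu}(y)|\lesssim A\mu^{\kappa-|\n|}.
\end{equation}
The objects $v,v^-,a_\n$ depend linearly on $(F,F^-)$.
\end{lemma}

\begin{proof}
Each construction below is linear and commutes with lattice translations. We may take $A=1$.

\step{1}{Reconstruction}
Put $\mu_i=2^{-i/4}\ell$ and $\Psi_i=\psi_{\mu_i}$, so that $\Psi_i=\Psi_{i+1}*\Psi_{i+1}$. The periodic functions $G_i(y)=F^-_{y\mu_i}(y)$ satisfy $\|G_i\|\lesssim\mu_i^{-2}$. By \eqref{g2},
\[
 H_i(x)\coloneqq(\Psi_{i+1}*G_{i+1}-G_i)(x)=\int\Psi_{i+1}(x-y)\,(F^-_y-F^-_x)_{\mu_{i+1}}(y)\,dy
\]
satisfies $\|H_i\|\lesssim\mu_i^{\kappa-2}$, which is summable. For a Schwartz function $\phi$, \eqref{semigroup} gives $\|\phi-\phi*\Psi_{i+1}\|_{L^1}\lesssim\mu_i^4\|LL^*\phi\|_{L^1}$. Hence
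\[
 |\langle G_{i+1}-G_i,\phi\rangle|\lesssim\mu_i^{\kappa-2}\|\phi\|_{L^1}+\mu_i^2\|LL^*\phi\|_{L^1},
\]
and $G_i$ converges to a periodic distribution $v^-$. For $j>i$ we telescope:
\[
 \Psi_{i+1}*\dots*\Psi_j*G_j-G_i=H_i+\sum_{l=i+1}^{j-1}\Psi_{i+1}*\dots*\Psi_l*H_l .
\]
The kernel $\Psi_{i+1}*\dots*\Psi_l$ equals $\psi_{(\mu_i^4-\mu_l^4)^{1/4}}$. So its $L^1$ norm is constant, and it tends to $\Psi_i$ in the Schwartz space as $l\to\infty$. Letting $j\to\infty$ we obtain $\|v^-_{\mu_i}-G_i\|\lesssim\mu_i^{\kappa-2}$. Together with \eqref{g2} this gives $\mu_i^2|R^-_{x\mu_i}(z)|\lesssim(\mu_i+|z-x|)^\kappa$ for all $z$. Now \eqref{smooth} gives the bound on $R^-$ in \eqref{g3}.

\step{2}{The Largest Scale}
Let $v$ be the periodic solution of $Lv=Pv^-$ with $\fint v=0$. The symbol of $L$ has modulus $|q|^2$, which is $\gtrsim1$ at non-zero frequencies of the torus. Since $\|v^-_{\mu_1}\|\lesssim1$, the Fourier coefficients of $v_\ell$ are $\lesssim\exp(-\ell^4|q|^4/2)$. Thus $\|\partial^\n v_\ell\|\lesssim1$. Fix $x$ and put $V=v-F_x$. By \eqref{g1} and \eqref{smooth},
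\begin{equation}\label{top}
 |\partial^\n V_\ell(y)|\lesssim1\qquad\text{for }|y-x|\le\ell .
\end{equation}

\step{3}{Derivatives of Order $>\kappa$}
The distribution $LV-R^-_x$ is a polynomial of degree $<\kappa$, so $\partial^\n$ annihilates it when $|\n|>\kappa$. For such $\n$ and for $|y-x|\le\mu\le\ell$, \eqref{semigroup} gives
\[
 \partial^\n V_\mu(y)=\partial^\n V_\ell(y)+\int_\mu^\ell4\nu^3\,\partial^\n L^*R^-_{x\nu}(y)\,d\nu .
\]
By Step~1 the integrand is $O(\nu^{\kappa-|\n|-1})$. With \eqref{top} we conclude that $W=V$ satisfies
\begin{equation}\label{W}
 |\partial^\n W_\mu(y)|\lesssim\mu^{\kappa-|\n|}\qquad\text{for }|y-x|\le\mu\le\ell
\end{equation}
whenever $|\n|>\kappa$.

\step{4}{The Polynomial}
We use downward induction on $i=\lfloor\kappa\rfloor,\dots,0$. Suppose that $W=V-\sum_{i<|\m|<\kappa}a_\m(x)(\cdot-x)^\m$, with $|a_\m(x)|\lesssim1$, satisfies \eqref{W} for all $|\n|>i$. For $i=\lfloor\kappa\rfloor$ this is Step~3. Let $|\n|=i$. The operator $\partial^\n LL^*$ has order $i+4$, so \eqref{semigroup} and \eqref{W} give $|\partial_\mu\partial^\n W_\mu(x)|\lesssim\mu^{\kappa-i-1}$. This is integrable at $0$, because $i<\kappa$. Hence there is a number $a_\n(x)$ with
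\[
 |\partial^\n W_\mu(x)-\n!\,a_\n(x)|\lesssim\mu^{\kappa-i}\qquad\text{for }\mu\le\ell .
\]
Taking $\mu=\ell$ and using \eqref{top} gives $|a_\n(x)|\lesssim1$. Now subtract $\sum_{|\n|=i}a_\n(x)(\cdot-x)^\n$ from $W$. Derivatives of order $>i$ do not change, and those of order $i$ now satisfy \eqref{W} at $y=x$. They then satisfy it for all $|y-x|\le\mu$, by the mean value theorem and \eqref{W} for the orders $i+1$ and $i+2$. After the step $i=0$ we have $W=R_x$, and \eqref{g3} is proved.
\end{proof}

\subsection{Solution of the Linear Problem}

\begin{proof}[Proof of Lemma~\ref{linear}]
From \eqref{reexp} and (M1) we get, for $\beta\in\cI$ and $\mu\le\ell$,
\begin{equation}\label{Pi}
 |\Pi_{x\beta\mu}(y)|+\mu^2|\Pi^-_{x\beta\mu}(y)|\lesssim(\mu+|y-x|)^{|\beta|}.
\end{equation}
The differences $\Pi-\tilde\Pi$ and $\Pi^--\tilde\Pi^-$ obey the same bound with an extra factor $\varepsilon$.

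\step{1}{Construction}
Put $F_x=\sum_{\beta\in\cN}g_\beta(x)\Pi_{x\beta}$ and $F^-_x=\sum_{\beta\in\cN}g_\beta(x)\Pi^-_{x\beta}$. By \eqref{reexp} and $\Pi^-_{y\delta_\n}=0$,
\begin{equation}\label{coh}
 F^-_y-F^-_x=\sum_{\beta\in\cN}\Delta g_\beta(x,y)\,\Pi^-_{y\beta}.
\end{equation}
Together with \eqref{Pi}, this shows that \eqref{g1} and \eqref{g2} hold with $A\lesssim\|g\|_\cN$, and that $y\mapsto F^-_{y\mu}(y)$ is continuous. The other hypotheses of Lemma~\ref{germ} follow from Assumption~\ref{ass} and Remark~\ref{r:periodic}. We extend $g$ to a family $f=\cK g$ by $f_{\delta_\n}=a_\n$. Then \eqref{g3} implies \eqref{vanish}. So $f$ is a linear solution as soon as $\|f\|_\cI<\infty$, which is the case $\tilde g=0$ of the next step.

\step{2}{The Estimate}
Let $A$ be the right-hand side of \eqref{K}. By \eqref{Pi} and \eqref{coh}, the germs $F-\tilde F$ and $F^--\tilde F^-$ satisfy \eqref{g1} and \eqref{g2} with a multiple of $A$. Since Lemma~\ref{germ} is linear, $\|a_\n-\tilde a_\n\|\lesssim A$, and $S_x=R_x-\tilde R_x$ obeys the bound on $R_x$ in \eqref{g3}.

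It remains to estimate $e_\n=(\Delta f_{\delta_\n}-\tilde\Delta\tilde f_{\delta_\n})(x,y)$ for $\mu\coloneqq|y-x|\le\ell$. Larger increments then follow from \eqref{large2}; to apply it we use $\|\tilde a_\n\|\lesssim\|\tilde g\|_\cN$ from Step~1. By \eqref{reexp}, $R_x-R_y=\sum_{\beta\in\cI}\Delta f_\beta(x,y)\Pi_{y\beta}$. Therefore the polynomial $e=\sum_{|\n|<\kappa}e_\n(\cdot-y)^\n$ equals
\[
 S_x-S_y-\sum_{\beta\in\cN}\big(\Delta g_\beta(x,y)\,\Pi_{y\beta}-\tilde\Delta\tilde g_\beta(x,y)\,\tilde\Pi_{y\beta}\big).
\]
From \eqref{g3}, \eqref{Pi} and \eqref{smooth} we obtain $\mu^{|\n|}|\partial^\n e_\mu(y)|\lesssim A\mu^\kappa$ for $|\n|<\kappa$. Convolution with $\psi_1$ changes a polynomial only by terms of lower degree, so it is invertible on polynomials of degree $<\kappa$. By scaling, $\mu^{|\n|}|e_\n|\lesssim A\mu^\kappa$. This proves \eqref{K}.

\step{3}{Uniqueness}
Let $f$ be a linear solution that vanishes on $\cN$. The second limit in \eqref{vanish} gives $v^-=0$, hence $v=0$. The first limit then gives $a_\0=0$. By (M5), $\sum_{|\n|<\kappa}a_\n(x)h^\n=-\Delta f_{\delta_\0}(x,x+h)=O(|h|^\kappa)$, so all $a_\n$ vanish.
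\end{proof}

\section{A Priori Estimate}\label{s:apriori}

\begin{proof}[Proof of Theorem~\ref{t:apriori}]
For $r\in(0,\ell]$ define
\[
 N(r)=\max\Big\{r^\kappa\|f\|_\cI,\ \max_{|\n|<\kappa}r^{|\n|}\|a_\n\|\Big\}.
\]
This function is continuous, and it tends to $\|a_\0\|\le M$ as $r\to0$.

\step{1}{Improvement at One Scale}
Suppose that $N(r)\le K$. We write $\lesssim_K$ and $C_K$ for constants that may also depend on $K$. By \eqref{mult} and \eqref{N},
\begin{equation}\label{a1}
 \|f_\beta\|\lesssim_K|\lambda|\,r^{-|\beta|}\qquad\text{for }\beta\in\cN .
\end{equation}
Hence $|X_\n^\gamma[f]|\lesssim_Kr^{-|\n|}(|h|/r)^{|\gamma|-|\n|}$ for all $\gamma\in\cI\cup\{\star\}$. For $\beta\in\cN$ and $|h|\le r$, Lemma~\ref{product} and \eqref{N} now give
\[
 |\Delta f_\beta(x,x+h)|\lesssim_K|\lambda|\,r^{-|\beta|}\,(|h|/r)^{\kappa-|\beta|}=|\lambda|\,r^{-\kappa}|h|^{\kappa-|\beta|}.
\]
For $|h|\ge r$ the same bound follows from \eqref{large} and \eqref{a1}. So by Lemma~\ref{linear},
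\begin{equation}\label{a2}
 \|f\|_\cI\lesssim\|f\|_\cN\lesssim_K|\lambda|\,r^{-\kappa}.
\end{equation}
Next, (M5) gives
\[
 \sum_{|\n|<\kappa}a_\n(x)h^\n=a_\0(x+h)-\Delta f_{\delta_\0}(x,x+h)-\sum_{\gamma\in\cN}(\Gamma^*_{x\,x+h})_\gamma^{\delta_\0}f_\gamma(x).
\]
For $|h|\le r$, the right-hand side has modulus at most $M+C_K|\lambda|$, by \eqref{a1} and \eqref{a2}. All norms on polynomials of degree $<\kappa$ are equivalent. After scaling, and with \eqref{a2}, this yields
\begin{equation}\label{a3}
 N(r)\le C_0M+C_K|\lambda|,
\end{equation}
where $C_0\ge1$ depends only on $d$ and $\kappa$.

\step{2}{Conclusion}
Take $K=C_0M+1$, and $\lambda_0$ so small that $C_K\lambda_0<1$. By \eqref{a3}, $N$ never takes the value $K$. Since $N(r)<K$ for small $r$, we have $N(\ell)<K$. Now \eqref{a2} with $r=\ell$ is the claim.
\end{proof}

\section{Continuity of the Solution in the Model}\label{s:continuity}

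\begin{proof}[Proof of Theorem~\ref{t:continuity}]
By Theorem~\ref{t:apriori} we may assume that $\|f\|_\cI,\|\tilde f\|_\cI\lesssim|\lambda|\le1$. Put $B=\|f;\tilde f\|_\cI+\varepsilon$, which is finite. Let $\beta\in\cN$. In \eqref{mult} and \eqref{prod}, replace the factors of $f$ by those of $\tilde f$, one at a time. By \eqref{X}, \eqref{order} and $k\ge1$, we get for $|h|\le\ell$
\[
 \|f_\beta-\tilde f_\beta\|\lesssim|\lambda|B,\qquad
 |(\Delta f_\beta-\tilde\Delta\tilde f_\beta)(x,x+h)|\lesssim|\lambda|B\,|h|^{\kappa-|\beta|}.
\]
By \eqref{large2}, the second bound also holds for $|h|\ge\ell$. Thus $\|f;\tilde f\|_\cN\lesssim|\lambda|B$, and Lemma~\ref{linear} gives
\[
 \|f;\tilde f\|_\cI\lesssim|\lambda|\big(\|f;\tilde f\|_\cI+\varepsilon\big).
\]
For small $\lambda_0$, the first term on the right can be absorbed.
\end{proof}

\section{Existence by Power Series}\label{s:existence}

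\begin{proof}[Proof of Theorem~\ref{t:existence}]
We look for $f=\sum_{i\ge1}\lambda^if^{(i)}$, where each $f^{(i)}$ is a linear solution. Write $a_\n^{(i)}=f^{(i)}_{\delta_\n}$ and $b_i=\|f^{(i)}\|_\cI$. Order by order, \eqref{mult} reads
\begin{equation}\label{rec}
 f^{(i)}_\beta=\sum_{j_1+\dots+j_m=i-k}a_{\n_1}^{(j_1)}\cdots a_{\n_m}^{(j_m)}\qquad\text{for }\beta\in\cN .
\end{equation}
Here all $j_l\ge1$. For $m=0$, the sum is $1$ if $i=k$ and $0$ otherwise. Since $k\ge1$, only orders $j_l<i$ occur.

\step{1}{The Recursion}
Let $i\ge1$, and suppose that linear solutions $f^{(j)}$ satisfying \eqref{rec} have been found for $1\le j<i$. Let $g_\beta$, $\beta\in\cN$, be the right-hand side of \eqref{rec}. We must show that $\|g\|_\cN<\infty$.

Let $\bar f$ be the family that \eqref{mult} assigns to the functions $\bar a_\n=\sum_{j<i}\lambda^ja_\n^{(j)}$. It is a polynomial in $\lambda$ without constant term. Its coefficient of order $j<i$ is $f^{(j)}$, and on $\cN$ its coefficient of order $i$ is $g$. Apply Lemma~\ref{product} to $\bar f$, for all $\lambda\in\R$, and compare the coefficients of $\lambda^i$. The maps $\Delta$ and $X_\n^\gamma$ are linear and do not involve $\lambda$, so
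\[
 \Delta g_\beta(x,y)=\sum_{(\gamma_1,\dots,\gamma_m)}\ \sum_{j_1+\dots+j_m=i-k}X_{\n_1}^{\gamma_1}[f^{(j_1)}]\cdots X_{\n_m}^{\gamma_m}[f^{(j_m)}],
\]
with the same tuples as in \eqref{prod}. We estimate this by \eqref{X} and \eqref{order} when $|y-x|\le\ell$, and we use \eqref{large} when $|y-x|\ge\ell$. The result is
\[
 \|g\|_\cN\lesssim\sum_{\beta\in\cN}\ \sum_{j_1+\dots+j_m=i-k}b_{j_1}\cdots b_{j_m}<\infty .
\]
So we may define $f^{(i)}=\cK g$. It satisfies \eqref{rec}, and by Lemma~\ref{linear}
\begin{equation}\label{b}
 b_i\le C\sum_{\beta\in\cN}\ \sum_{j_1+\dots+j_m=i-k}b_{j_1}\cdots b_{j_m},
\end{equation}
where $C$ depends only on $M,\alpha,d,\kappa,\ell$, and not on $i$.

\step{2}{The Majorant}
Choose $\lambda_0\le1$ with $C\lambda_0\,\#\cN\le1$, and put $s_i=\sum_{j=1}^ib_j\lambda_0^j$. Multiplying \eqref{b} by the corresponding power of $\lambda_0$ and summing gives
\[
 s_i\le C\sum_{\beta\in\cN}\lambda_0^{k(\beta)}\,s_{i-1}^{m(\beta)} .
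\]
Since $k(\beta)\ge1$, the bound $s_{i-1}\le1$ implies $s_i\le1$. As $s_0=0$, we conclude that $\sum_jb_j\lambda_0^j\le1$.

\step{3}{The Sum}
For $|\lambda|\le\lambda_0$, the series $f=\sum_i\lambda^if^{(i)}$ converges absolutely in $\|\cdot\|_\cI$, and $\|a_\0\|\le\|f\|_\cI\le1$. By \eqref{rec} and the Cauchy product formula, $f$ satisfies \eqref{mult}. Every partial sum is $\cK$ applied to its restriction to $\cN$. Since $\cK$ is linear and bounded, the same is true of $f$. Hence $f$ is a linear solution that satisfies \eqref{mult}, that is, a solution of the robust formulation. Its components of negative homogeneity are finitely many powers of $\lambda$, so the series also converges absolutely in $\|\cdot\|_\kappa$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}[Smooth Models]
The link with the renormalised equation is not needed above, but it is easily recovered. Suppose that the components of $\Pi_x$ and $\Pi^-_x$ are continuous functions, and that $\Pi^-_x=\z_\three\Pi_x^3+c(\z_\three)\Pi_x+\xi$ for a polynomial $c$. This holds for the smooth models of \cite{BOS}. By (M2) with $y=0$, the convergence $\Pi_{x\beta\mu}(x)\to\Pi_{x\beta}(x)$ is locally uniform, and likewise for $\Pi^-$. By (M1), the series $\Pi_x(x)$ and $\Pi^-_x(x)$ contain only monomials of homogeneity $\le2<\kappa$. So \eqref{vanish} says that $u(x)$ and $u^-(x)$ are the values of these two polynomials at $\z_\three=\lambda$, $\z_\n=a_\n(x)$. Hence
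\[
 Lu=P\big(\lambda u^3+c(\lambda)u+\xi\big).
\]
If smooth models satisfying \eqref{size} converge to a given model, then by Theorem~\ref{t:continuity} their solutions converge to the solution for that model.
\end{remark}

\end{document}
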